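\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\avg{\gamma_{\rm avg}}

\title{\bf Sharp bounds for the number of faces and the genus of a random
embedding of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a random orientable embedding of a simple graph with $n$ vertices
and girth $g$, no component of which is a tree, has at most $2n/g$ faces on
average. The constant is best possible for every $g$, and for $g=3$ it replaces
the constant $\pi^2/6$ of Campion Loth and Mohar by $2/3$. Their conjectured
bound $n/3+1$ for connected graphs is proved for girth at least five and for
maximum degree at most three. We also determine the least possible ratio of the
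average genus of a graph to its maximum genus $\gamma_M$. It is $1/3$, and in
fact the genus of a random embedding stochastically dominates a binomial variable
with parameters $\gamma_M$ and $1/3$. The proofs analyze the cycles of a fixed
permutation multiplied by a random full cycle.
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

Let $G$ be a finite connected graph with $n$ vertices and $m$ edges, and let
$\beta=m-n+1$ be its {\em cycle rank}. Loops and multiple edges are allowed unless
$G$ is called {\em simple}. A {\em rotation system} of $G$ prescribes a cyclic order of
the half-edges at each vertex. Rotation systems correspond to the cellular embeddings
of $G$ in closed oriented surfaces (see~\cite{MT}), and a {\em random embedding} is one
whose rotation system is chosen uniformly. Its number of faces $F=F(G)$ and its genus
$\gamma=\gamma(G)$ are related by Euler's formula
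\begin{equation}\label{euler}
2\gamma=\beta+1-F.
\end{equation}
The mean of $\gamma$ is the {\em average genus} $\avg$, and its largest value is the
{\em maximum genus} $\gamma_M$. The components of a disconnected graph are embedded
separately, and $F$ then denotes the total number of faces.

The distribution of $F$ is known for special families, such as bouquets of
loops~\cite{HZ} and multistars~\cite{St,multi}, and $\E F$ is known to be logarithmic for
complete graphs and for several models of random graphs~\cite{most}. We consider two
extremal questions about arbitrary graphs: how large $\E F$ can be in terms of $n$,
and how small $\avg$ can be in terms of $\gamma_M$. The principal earlier results are
\begin{align}
\E F&<\tfrac{\pi^2}{6}\,n &&\text{for simple graphs},\label{k1}\\
\E F&\le n(H_\mu+1) &&\text{for loopless graphs with edge multiplicities at most }\mu,\label{k2}\\
\avg&\ge\tfrac12\gamma_M &&\text{for graphs of maximum degree at most }3,\label{k3}\\
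\Prob(\gamma=\gamma_M)&\ge4^{-\gamma_M} &&\text{for loopless graphs},\label{k4}
\end{align}
where $H_\mu=1+\frac12+\cdots+\frac1\mu$.

Inequalities~(\ref{k1}) and~(\ref{k2}) are due to Campion Loth and Mohar~\cite{CM}. They
improve the bound $n\log n$ of Stahl~\cite{Sta} for simple graphs, and confirm
conjectures made in~\cite{multi}. Inequality~(\ref{k3}) is due to Chen, Gross and
Rieper~\cite{CGR}, who also showed that $\avg\ge\beta/16$ for $2$-connected simple graphs
of minimum degree at least $3$. Further bounds of these two kinds were given by
Y.~Chen~\cite{YC}. Inequality~(\ref{k4}) is due to Ren and Gao~\cite{RG}.

A chain of triangles joined by bridges has $n/3+1$ faces in every embedding. This led to
the following conjecture in~\cite{CM}.

\begin{conjecture}[Campion Loth and Mohar]\label{conj}
Every connected simple graph satisfies $\E F\le n/3+1$.
\end{conjecture}

Our first result gives the optimal linear bound, for each girth, when connectedness is
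not assumed. Counting sides of edges gives $F\le2m/g$ for every embedding. We show that,
on average, the number of edges can be replaced by the number of vertices.

\begin{theorem}\label{Tgirth}
Let $g\ge3$, and let $G$ be a simple graph with $n$ vertices in which every component
contains a cycle and every cycle has length at least $g$. Then
$$\E F\le\frac{2n}{g}.$$
Equality holds for a disjoint union of cycles of length $g$.
\end{theorem}

In particular, $\E F\le2n/3$ for every connected simple graph with $n\ge2$. The same
argument halves the leading term of~(\ref{k2}).

\begin{theorem}\label{Tmulti}
If $G$ is loopless, with edge multiplicities at most $\mu$, then
$\E F\le\frac n2(H_\mu+3)$.
\end{theorem}

The chains of dipoles in~\cite{CM} have $\E F\ge\frac n2(H_\mu-1)$, so the leading term
is now exact. Next, we prove the conjecture for two classes of graphs, the second of
which contains the chains of triangles.

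\begin{theorem}\label{Tconj}
Conjecture~\ref{conj} holds for graphs with no cycle of length $3$ or $4$, and for
graphs of maximum degree at most $3$.
\end{theorem}

We have not proved Conjecture~\ref{conj} in full. For the remaining graphs,
Theorem~\ref{Tgirth} is within a factor of two of it.

Finally, we answer the second question completely. Write $X\preceq Y$ if
$\Prob(X\ge t)\le\Prob(Y\ge t)$ for all $t$.

\begin{theorem}\label{Tgenus}
For every connected graph, ${\rm Bin}(\gamma_M,1/3)\preceq\gamma$. Consequently
$$\avg\ge\tfrac13\gamma_M\qquad\text{and}\qquad
\Prob(\gamma=\gamma_M)\ge3^{-\gamma_M}.$$
For every value of $\gamma_M$ there is a simple graph for which $\gamma$ has exactly
this binomial distribution.
\end{theorem}

Thus the restriction on degrees in~(\ref{k3}) can be removed, at the necessary cost of
replacing $1/2$ by $1/3$, and the best base in~(\ref{k4}) is $3$. A connected simple
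graph of minimum degree at least $3$ has $\gamma_M\ge\beta/4$ by~\cite{CKK}, so it also
follows that every such graph has $\avg\ge\beta/12$.

\subsection{Methods and plan of the paper}

When the rotations at all vertices but one are fixed, the faces at the remaining vertex
are the cycles of a fixed permutation multiplied by a random full cycle. This reduction
has been used before, for example in~\cite{CR,multi}. To bound the number of faces, we
share each face among its vertices, using weights that depend on their degrees in the
subgraph traversed by the face. These weights resemble those in the Caro--Wei bound for
independent sets. Although a vertex of degree $d$ may lie on about $\log d$ faces, its
expected total share is bounded. To bound the genus, we insert adjacent edges in pairs,
as in the work of Xuong~\cite{X}. A change of variables in a formula of
Stanley~\cite{St} reduces the effect of each insertion to the case of a bouquet.

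Section~\ref{Srot} gives the translation into permutations, and Section~\ref{Scyc}
contains the results on products with a random full cycle. Expected shares are estimated
in Section~\ref{Swt}. Theorems~\ref{Tgirth} and~\ref{Tmulti} are proved in
Section~\ref{Sgirth}, Theorem~\ref{Tconj} in Section~\ref{Sconj}, and
Theorem~\ref{Tgenus} in Section~\ref{Sgenus}.

\section{Rotation systems and products of permutations}\label{Srot}

Permutations are composed from right to left, and $c(\pi)$ is the number of cycles of
$\pi$. Half-edges are called {\em darts}. Let $\iota$ interchange the two darts of each
edge, let $D_v$ be the set of darts at $v$, and let $d_v=|D_v|$. A random rotation system
consists of independent uniform full cycles $\sigma_v$ on the sets $D_v$. Its faces are
the cycles of
$$\pi=\Big(\prod_v\sigma_v\Big)\iota,$$
together with one face for each isolated vertex.

Erasing darts from the cycles $\sigma_v$ turns a uniform rotation system of $G$ into a
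uniform rotation system of a subgraph. Subdividing an edge does not change the
distribution of $F$. Multiplication by a transposition either cuts one cycle into two or
joins two cycles into one; this is the cut-and-join analysis used for ramified coverings
in~\cite{GJV}. Inserting an edge acts on the faces in the same way, which gives the
standard fact that
\begin{equation}\label{cj}
\begin{array}{c}
\text{inserting an edge changes $F$ by $+1$ or $-1$,}\\
\text{and by $-1$ if the edge connects two components.}
\end{array}
\end{equation}

For a face $f$, let $G_f$ be the connected subgraph formed by the edges that have a dart
in $f$, and let $d_f(v)$ be the degree of $v$ in $G_f$.

Fix a vertex $v$, and put
$$\psi=\Big(\prod_{u\ne v}\sigma_u\Big)\iota.$$
This is the face permutation of the graph in which $v$ has been split into $d_v$ leaves.
Let $z$ be the number of cycles of $\psi$ that miss $D_v$. Let $\rho$ be the permutation
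of $D_v$ obtained by erasing all other darts from the cycles of $\psi$. We call $\rho$
the {\em return permutation} at $v$. The pair $(z,\rho)$ is independent of $\sigma_v$.

\begin{lemma}\label{Lloc}
Suppose that $G$ has no isolated vertex. Then $F=z+c(\sigma_v\rho)$, and the nonempty
sets $A=f\cap D_v$ are the orbits of $\sigma_v\rho$. For such a face $f$,
\begin{equation}\label{deg}
d_f(v)=|A\cup\sigma_v^{-1}A|=|A\cup\rho A|\ge\min(|A|+1,d_v).
\end{equation}
\end{lemma}

\begin{proof}
We have $\pi=\sigma_v\psi$, and $\sigma_v$ fixes every dart outside $D_v$. Hence $\pi$
and $\psi$ have the same cycles missing $D_v$, and the first dart of $D_v$ that follows
$a\in D_v$ in its cycle of $\pi$ is $\sigma_v\rho a$. This proves the first two
assertions.

The edge of a dart $b\in D_v$ belongs to $G_f$ if and only if $b\in f$ or $\iota b\in f$.
The latter condition is equivalent to $\sigma_vb=\pi\iota b\in f$. This gives the first
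equality in~(\ref{deg}), and the second follows from $\sigma_v\rho A=A$. The inequality
holds because no nonempty proper subset of $D_v$ is invariant under $\sigma_v$.
\end{proof}

In particular, if $G$ has minimum degree at least $2$, then so has every $G_f$. For a
cycle $C$ of $G$, let
$$w(C)=\prod_{v\in C}\frac1{d_v-1}.$$

\begin{lemma}\label{Lcycle}
If $C$ is a cycle of a simple graph, then the expected number of faces $f$ with $G_f=C$
is $2w(C)$.
\end{lemma}

\begin{proof}
Let $G_f=C$ and $v\in C$. By~(\ref{deg}) there are two possibilities. Either $|A|=1$, and
$f$ traverses each of the two edges of $C$ at $v$ once, or $|A|=d_v=2$, and $f$ traverses
both of them twice. If the second occurs at one vertex, then it occurs all round $C$. In
that case $C$ is a component, which is impossible since each face of a cycle traverses
each edge once. So $f$ is one of the two orientations of $C$. A given orientation is a
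face precisely when, at each $v\in C$, the cycle $\sigma_v$ sends one specified dart to
another. This has probability $w(C)$.
\end{proof}

\section{Multiplication by a random full cycle}\label{Scyc}

In this section $\rho$ is a fixed permutation of $d$ points, and $\sigma$ is a uniform
full cycle on the same points. The first lemma controls the lengths of the cycles of
$\sigma\rho$.

\begin{lemma}\label{Llength}
Let $d\ge2$ and $h(1)\ge h(2)\ge\cdots\ge h(d)$. Then
$$\E\sum_A|A|\,h(|A|)\le\frac d{d-1}\sum_{k=1}^{d-1}h(k),$$
where $A$ runs over the orbits of $\sigma\rho$.
\end{lemma}

\begin{proof}
Fix a point $a_1$, let $L$ be the length of its orbit, and reveal the points
$a_{i+1}=\sigma(\rho a_i)$ in turn. Let $i\le d-1$, and condition on distinct values of
$a_1,\ldots,a_i$. The $i-1$ known values of $\sigma$ divide the $d$ points into $d-i+1$
directed paths, some of which may be single points. The point $\rho a_i$ ends one of
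these paths, and its image under $\sigma$ is uniform among the initial points of the
other $d-i$ paths. The conditional probability that $a_{i+1}=a_1$ is therefore at most
$1/(d-i)$. Hence, for $0\le k\le d-1$,
$$\Prob(L>k)\ge\prod_{i=1}^k\frac{d-i-1}{d-i}=\frac{d-1-k}{d-1}.$$
So $L$ dominates the uniform distribution on $\{1,\ldots,d-1\}$, and
$\E h(L)\le\frac1{d-1}\sum_{k<d}h(k)$. Now sum over the $d$ choices of $a_1$.
\end{proof}

For the number of cycles we use two known formulas. Let ${\sf T}$ be the operator
${\sf T}p(q)=p(q-1)$ on polynomials, and let $u_d=\binom{q+d}{d+1}$. Stanley~\cite{St}
(see also~\cite{multi}) proved that, if $\rho$ has cycle lengths
$\lambda_1,\lambda_2,\ldots$, then
\begin{equation}\label{stanley}
\E\,q^{c(\sigma\rho)}=\prod_i\big(1-{\sf T}^{\lambda_i}\big)\,u_d.
\end{equation}
Let $X_N$ be the number of faces in a random embedding of the bouquet with one vertex and
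$N$ loops, and let $P_N=\E\,q^{X_N}$. Then $P_0=q$ and $P_1=q^2$, and the recurrence of
Harer and Zagier~\cite{HZ} states that
\begin{equation}\label{hz}
(N+3)P_{N+2}=2qP_{N+1}+(N+1)P_N,\qquad N\ge0.
\end{equation}

The next lemma expresses~(\ref{stanley}) as a mixture of the $P_N$. The expansion in its
proof is of the kind that underlies the formula of Goupil and Schaeffer~\cite{GS}; compare
Biane~\cite{B}. For $l\ge1$, toss $l-1$ fair coins, let $I_l$ be the least odd integer
that is at least the number of heads, and let $N_l=l-I_l$. Thus $N_1=0$ and $N_2=1$.
Tossing one more coin gives a coupling in which
\begin{equation}\label{coin}
N_{l+1}=N_l\pm1.
\end{equation}

\begin{lemma}\label{Lmix}
Let $N=\sum_iN_{\lambda_i}$, with independent summands. Then
$\E\,q^{c(\sigma\rho)}=\E P_N$.
\end{lemma}

\begin{proof}
For odd $i$ we have
$\Prob(I_l=i)=2^{1-l}\big(\binom{l-1}{i-1}+\binom{l-1}i\big)=2^{1-l}\binom li$.
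In the commuting variables ${\sf S}=1+{\sf T}$ and ${\sf D}=1-{\sf T}$, it follows that
$$1-{\sf T}^l=\Big(\frac{{\sf S}+{\sf D}}2\Big)^l-\Big(\frac{{\sf S}-{\sf D}}2\Big)^l
=\E\,{\sf S}^{N_l}{\sf D}^{l-N_l}.$$
Since ${\sf D}u_j=u_{j-1}$, the right side of~(\ref{stanley}) is
$\E\,{\sf S}^N{\sf D}^{d-N}u_d=\E\,{\sf S}^Nu_N$. The return permutation of the bouquet
with $j\ge1$ loops has $j$ cycles of length $2$, so this special case gives
$P_j={\sf S}^ju_j$. The same identity is clear for $j=0$.
\end{proof}

By~(\ref{hz}), the means of $X_0,\ldots,X_4$ are $1,2,\frac73,\frac83,\frac{43}{15}$.
Fixed points of $\rho$ do not affect $N$, so Lemma~\ref{Lmix} gives the following values,
which cover all $d\le5$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
\text{cycle lengths exceeding }1&\text{none}&2&3&2,2&4&3,2&5\\ \hline
\E\,c(\sigma\rho)&1&2&2&\frac73&\frac73&\frac52&\frac{29}{12}
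\end{array}
\end{equation}

From now on $B$ denotes a variable that equals $1$ with probability $2/3$ and $0$
otherwise, and that is independent of everything else.

\begin{lemma}\label{Lbouquet}
For $N\ge0$,
$$X_N-1\preceq X_{N+1}\preceq X_N+1\qquad\text{and}\qquad
X_N\preceq X_{N+2}\preceq X_N+2B.$$
\end{lemma}

\begin{proof}
The first assertion follows from~(\ref{cj}). By~(\ref{hz}), the law of $X_{N+2}$ is the
mixture of the law of $X_{N+1}+1$, with weight $2/(N+3)\le2/3$, and the law of $X_N$.
Since $X_N\preceq X_{N+1}+1\preceq X_N+2$, the second assertion follows.
\end{proof}

\section{Weighted sums over the faces at a vertex}\label{Swt}

Let $\phi$ be a nonnegative, nonincreasing function on the positive integers. Define
$$W_v(\phi)=\E\sum_{f:\,v\in G_f}\phi(d_f(v)),$$
so that
\begin{equation}\label{share}
\E\sum_f\sum_{v\in G_f}\phi(d_f(v))=\sum_vW_v(\phi).
\end{equation}
Let $d=d_v\ge2$. Condition on the return permutation at $v$, and apply~(\ref{deg}) and
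Lemma~\ref{Llength} with $h(k)=\phi(\min(k+1,d))/k$. This gives
\begin{equation}\label{basic}
W_v(\phi)\le\frac d{d-1}\sum_{k=1}^{d-1}\frac{\phi(k+1)}k.
\end{equation}
We use the three weights
$$\phi_1(j)=\frac1j,\qquad\phi_2(j)=\frac1{\max(4,j+1)},\qquad
\phi_3(j)=\frac2{(j+1)(j+2)}.$$

\begin{lemma}\label{L12}
If $d=d_v\ge2$, then
$$W_v(\phi_1)\le1\qquad\text{and}\qquad W_v(\phi_2)\le\frac23-\frac d{12(d-1)^2}.$$
\end{lemma}

\begin{proof}
For $\phi_1$, the sum in~(\ref{basic}) telescopes to $1-1/d$. For $\phi_2$ it is
$$\sum_{k=1}^{d-1}\frac1{k(k+2)}-\frac1{12}=\frac23-\frac1{2d}-\frac1{2(d+1)}.$$
Therefore
$$W_v(\phi_2)\le\frac23-\frac{2d-1}{6(d^2-1)}
=\frac23-\frac d{12(d-1)^2}-\frac{(3d-1)(d-2)}{12(d-1)^2(d+1)},$$
and the last fraction is nonnegative.
\end{proof}

For $\phi_3$ we need a slightly finer estimate. Let $\alpha_v$ be $0$ if $d_v=2$, be
$1/15$ if $d_v=3$, and be $1/10$ if $d_v\ge4$.

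\begin{lemma}\label{L3}
If $d=d_v\ge2$, then
$$W_v(\phi_3)\le\frac13-\frac{\alpha_v\,d}{3(d-1)}.$$
\end{lemma}

\begin{proof}
We condition on $\rho$, and write $W$ for the conditional expectation. The values of
$\phi_3$ at $2,3,4$ are $\frac16,\frac1{10},\frac1{15}$. If $d=2$, then $v$ lies on at
most two faces and $W\le\frac13$.

Let $d\ge3$. Let $a_j$ be the expected number of faces with $d_f(v)=j$, and let $s$ be
the number of points moved by $\rho$. By~(\ref{deg}), the faces with $d_f(v)=2$
correspond to the fixed points of $\sigma_v\rho$, so $a_2=s/(d-1)$. For $d=3$,
table~(\ref{table}) now gives
$$W=\tfrac1{10}\E\,c(\sigma_v\rho)+\tfrac1{15}a_2\le\tfrac15+\tfrac1{10}
=\tfrac13-\tfrac1{30}.$$

Let $d\ge4$. A face with $d_f(v)=3$ corresponds to an orbit $A=\{a,b\}$ with
$|A\cap\rho A|=1$. We cannot have $\rho a=b$ or $\rho b=a$, because $\sigma_v$ has no
fixed point. So exactly one of $a,b$ is fixed by $\rho$. For such a pair to be an orbit,
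two values of $\sigma_v$ are prescribed. Hence
$$a_3\le\frac{s(d-s)}{(d-1)(d-2)}\le\frac32\cdot\frac{d-s}{d-1},$$
where the second inequality is trivial for $s=d$ and otherwise follows from
$s\le d-1\le\frac32(d-2)$. Thus
\begin{equation}\label{a23}
a_2+\tfrac23a_3\le\frac d{d-1}.
\end{equation}
It follows that
$$W\le\tfrac1{15}\E\,c(\sigma_v\rho)+\tfrac1{10}a_2+\tfrac1{30}a_3
\le\tfrac1{15}\E\,c(\sigma_v\rho)+\frac d{10(d-1)}.$$
By~(\ref{table}), this is at most $\frac{13}{45}$ for $d=4$ and at most $\frac7{24}$ for
$d=5$. These are the asserted bounds.

Finally let $d\ge6$. Put $h(1)=\frac7{60}$, $h(2)=\frac1{30}$, and
$h(k)=\phi_3(\min(k+1,d))/k$ for $k\ge3$. Then $h$ is nonincreasing. The weight
$\phi_3(d_f(v))$ exceeds $|A|h(|A|)$ by $\frac1{20}$ if $d_f(v)=2$, by $\frac1{30}$ if
$d_f(v)=3$, and does not exceed it otherwise. Lemma~\ref{Llength} and~(\ref{a23}) give
$$W\le\frac d{d-1}\Big(\frac16+\frac1{30}+\sum_{k=3}^{d-1}\frac2{k(k+2)(k+3)}\Big)
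\le\frac d{d-1}\Big(\frac{47}{180}-\frac1{(d+1)(d+2)}\Big).$$
Here we have used that the sum over all $k\ge3$ equals $\frac{11}{180}$, and that its
tail is at least $\sum_{k\ge d}\frac2{(k+1)(k+2)(k+3)}=\frac1{(d+1)(d+2)}$. The asserted
bound now follows from
$$\frac1{3d}\le\frac7{180}+\frac1{(d+1)(d+2)},$$
which is checked directly for $d=6,7,8$, and holds for $d\ge9$ since
$\frac1{27}<\frac7{180}$.
\end{proof}

\section{The proofs of Theorems~\ref{Tgirth} and~\ref{Tmulti}}\label{Sgirth}

We need lower bounds for the total weight of a face. These come from the Moore bound of
Alon, Hoory and Linial~\cite{AHL}: if a graph has $p$ vertices, average degree $x\ge2$,
and no cycle shorter than $g$, then
\begin{equation}\label{moore}
p\ge1+x\sum_{i=0}^{r-1}(x-1)^i\quad\text{if }g=2r+1,\qquad
p\ge2\sum_{i=0}^{r-1}(x-1)^i\quad\text{if }g=2r.
\end{equation}

\begin{lemma}\label{Lmoore}
Let $K$ be a nonempty simple graph with minimum degree at least $2$ and no cycle shorter
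than $g$.
\begin{enumerate}
\item[(i)] If $g\ge4$, then $\sum_{v}\phi_1(\deg_Kv)\ge g/2$.
\item[(ii)] If $g\ge5$ and $K$ is not a pentagon, then $\sum_{v}\phi_3(\deg_Kv)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ have $p$ vertices, $e$ edges and average degree $x$. Both weights are convex as
functions of a positive real variable, so the two sums are at least $p/x$ and
$p\,\phi_3(x)$, respectively.

(i) Here $r\ge2$ in~(\ref{moore}). If $g=2r+1$, then
$p/x\ge1/x+(x-1)+(r-1)\ge r+\frac12$. If $g=2r$, then
$p\ge2+2(r-1)(x-1)=rx+(r-2)(x-2)\ge rx$.

(ii) By~(\ref{moore}), $p\ge x^2+1$. If $x\ge3$, then $2(x^2+1)\ge(x+1)(x+2)$, so
$p\,\phi_3(x)\ge1$. The same conclusion holds if $x<3$ and $p\ge10$. If $p\le5$, then $K$
is a pentagon. There remain $p=6,7,8,9$, for which $e\le\frac p2\sqrt{p-1}$ gives
$e\le2p-6$. By convexity, $\phi_3(j)\ge\frac16-\frac{j-2}{15}$ for all integers $j\ge2$.
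The sum is therefore at least
$$\frac p6-\frac{2(e-p)}{15}\ge1+\frac{p-6}{30}\ge1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgirth}]
Deleting a leaf does not change the distribution of $F$, so we may assume that $G$ has
minimum degree at least $2$. Then the same is true of each $G_f$. If $g\ge4$, then
Lemma~\ref{Lmoore}(i), equation~(\ref{share}) and Lemma~\ref{L12} give
$$\frac g2\,\E F\le\sum_vW_v(\phi_1)\le n.$$

Now let $g=3$. If $G_f$ has $p\ge4$ vertices, then $p\ge\max(4,d_f(v)+1)$ for each of its
vertices $v$, because $G$ is simple. So the total $\phi_2$-weight of $f$ is at least $1$.
Otherwise $G_f$ is a triangle, and the total weight is $3/4$. Let $T$ be the number of
faces of the second kind. By Lemma~\ref{Lcycle} and the inequality of the arithmetic and
geometric means,
$$\E T=2\sum_{\text{triangles }C}w(C)
\le\frac23\sum_v\binom{d_v}2\frac1{(d_v-1)^3}=\sum_v\frac{d_v}{3(d_v-1)^2}.$$
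Hence, by~(\ref{share}) and Lemma~\ref{L12},
$$\E F\le\sum_vW_v(\phi_2)+\frac14\,\E T\le\frac{2n}3.$$
The statement about equality holds because a cycle has two faces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmulti}]
Isolated vertices contribute one face each, so we may assume that there are none. Take
$\phi(j)=1/(1+\lceil j/\mu\rceil)$. For each $v\in G_f$, the graph $G_f$ has at least
$1+\lceil d_f(v)/\mu\rceil$ vertices. So every face has total weight at least $1$, and
$\E F\le\sum_vW_v(\phi)$. If $d_v=1$, then $W_v(\phi)=\frac12$. If $d_v\ge2$, then each
term of the sum in~(\ref{basic}) is at most $\frac12$, and therefore
$$W_v(\phi)\le\frac12+\sum_{k\ge1}\frac{\phi(k)}k
\le\frac12+\frac12H_\mu+\sum_{k>\mu}\frac\mu{k(k+\mu)}.$$
The last sum is $H_{2\mu}-H_\mu<1$, and the result follows.
\end{proof}

\section{The proof of Theorem~\ref{Tconj}}\label{Sconj}

Let $\xi(G)$ be $\E F(G)$ minus the number of components of $G$. We prove that
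$\xi(G)\le n/3$ for all graphs in the two classes, whether connected or not. The quantity
$\xi$ is additive over components and is unchanged by subdivision. By~(\ref{cj}), it is
also unchanged by the deletion of a bridge, a leaf or an isolated vertex.

\begin{lemma}\label{Ldel}
Let $v$ be a vertex of a simple graph $G$. Then $\xi(G)-\xi(G-v)$ is at most $1$ if
$d_v\le3$, and at most $4/3$ if $d_v=4$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and $d_v\ge1$. The graph in which $v$ is split into
leaves has $z+c(\rho)$ faces, and removing these leaves shows that $F(G-v)=z+c(\rho)$.
Let $G-v$ have $\kappa$ components. Each of them contributes at least one cycle to
$\rho$, so by Lemma~\ref{Lloc},
$$\xi(G)-\xi(G-v)=\E\,c(\sigma_v\rho)-1-\big(\E\,c(\rho)-\kappa\big)
\le\E\,c(\sigma_v\rho)-1.$$
Now use~(\ref{table}).
\end{proof}

\noindent{\bf Graphs with no cycle of length $3$ or $4$.}
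Let $G$ be a counterexample with as few vertices as possible. It is connected and has
minimum degree at least $2$. For a vertex $v$, let $t(v)$ be the number of vertices
$u\ne v$ that are joined to $v$ by a path whose vertices other than $v$ all have degree
$2$. After $v$ is deleted, these $t(v)$ vertices can be deleted in turn as leaves or
isolated vertices. Minimality then gives $\xi(G-v)\le(n-1-t(v))/3$. Since $\xi(G)>n/3$,
Lemma~\ref{Ldel} shows that
\begin{equation}\label{threads}
t(v)\ge2\ \text{ implies }\ d_v\ge4,\qquad t(v)\ge3\ \text{ implies }\ d_v\ge5.
\end{equation}

By Lemma~\ref{Lmoore}(ii), the total $\phi_3$-weight of a face $f$ is at least $1$ unless
$G_f$ is a pentagon, in which case it is $5/6$. So~(\ref{share}) and
Lemmas~\ref{Lcycle} and~\ref{L3} give
\begin{equation}\label{pent}
3\,\E F\le n-\sum_v\frac{\alpha_vd_v}{d_v-1}+\sum_Cw(C),
\end{equation}
where $C$ runs over the pentagons of $G$.

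Write $x_v=d_v-1$. For fixed $v_0$, the sum of $1/(x_{v_0}x_{v_1}x_{v_2})$ over the
non-backtracking walks $v_0v_1v_2v_3$ is $d_{v_0}/(d_{v_0}-1)$. Since $G$ has no
$4$-cycle, such a walk extends to at most one pentagon $C=v_0v_1v_2v_3v_4$. When it does,
its term equals $w(C)x_{v_3}x_{v_4}$. Therefore
\begin{equation}\label{RC}
\sum_v\frac{\alpha_vd_v}{d_v-1}\ge\sum_Cw(C)R(C),\qquad
R(C)=\sum\alpha_{v_0}x_{v_3}x_{v_4},
\end{equation}
where the last sum is over the ten ways of labelling $C$ cyclically as
$v_0v_1v_2v_3v_4$.

By~(\ref{threads}), no three consecutive vertices of $C$ have degree $2$. The table lists
the remaining arrangements, with the lower bounds on the degrees that
follow from~(\ref{threads}). The last column follows because $R(C)$ is nondecreasing in
each degree.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\text{vertices of degree }2&\text{least degrees round }C&\text{lower bound for }R(C)\\ \hline
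\text{none}&3,3,3,3,3&\frac{40}{15}\\
\text{one}&2,3,3,3,3&\frac{24}{15}\\
\text{two, adjacent}&2,2,4,3,4&\frac{14}{10}+\frac6{15}\\
\text{two, not adjacent}&2,4,2,3,3&\frac4{10}+\frac{10}{15}\\
\text{three}&2,2,5,2,5&\frac{10}{10}
\end{array}$$
In every case $R(C)\ge1$. Now~(\ref{pent}) and~(\ref{RC}) give $\E F\le n/3$, a
contradiction.

\medskip
\noindent{\bf Graphs of maximum degree at most $3$.}
Again let $G$ be a counterexample with as few vertices as possible. It is connected and
has no bridge, so its minimum degree is at least $2$. By Lemma~\ref{Ldel}, we have a
contradiction whenever some $G-v$ has the same value of $\xi$ as a simple graph with at
most $n-3$ vertices and maximum degree at most $3$.

A vertex of degree $2$ whose neighbours are not adjacent can be suppressed, contrary to
minimality. If a vertex $x$ of degree $2$ lies in a triangle $xyv$, then $x$ and $y$ can
be deleted in turn from $G-v$ without changing $\xi$. Hence $G$ is cubic.

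Suppose that $G$ has a triangle $xyv$, and let $x',y',v'$ be the remaining neighbours of
$x,y,v$. If $x'$ and $y'$ are distinct and not adjacent, then we replace the path
$x'xyy'$ in $G-v$ by an edge and obtain a contradiction. So any two of $x',y',v'$ are
equal or adjacent. If exactly two are equal, say $x'=y'$, then the third edge at $v'$ is
a bridge. Otherwise $G$ is $K_4$ or the triangular prism.

Suppose that $G$ has no triangle, and let $v$ be any vertex. If two neighbours of $v$
have different neighbourhoods, then suppressing both in $G-v$ leaves a simple graph, and
we again have a contradiction. Otherwise $G=K_{3,3}$.

The prism and $K_{3,3}$ each become a forest when two suitable vertices are deleted, so
they have $\xi\le2=n/3$ by Lemma~\ref{Ldel}. Of the $16$ rotation systems of $K_4$, two
have four faces and the others have two, so $\xi(K_4)=5/4<4/3$. Thus there is no
counterexample.\hfill$\Box$

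\section{The proof of Theorem~\ref{Tgenus}}\label{Sgenus}

We first bound the effect of inserting two adjacent edges.

\begin{lemma}\label{Lpair}
Let $G$ be connected, and let $G'$ be obtained from $G$ by adding two edges, both
incident with a vertex $v$, and no new vertices. Then $F(G')\preceq F(G)+2B$.
\end{lemma}

\begin{proof}
Condition on the rotations of $G'$ at all vertices other than $v$, and give $G$ the
induced rotations at these vertices. By Lemmas~\ref{Lloc} and~\ref{Lmix}, $F(G)$ is
distributed as $z+X_N$, where $N$ is first chosen by tossing coins for the cycles of
$\rho$. This also holds when $G$ is a single vertex with no edges, with $z=N=0$. In the
same way, $F(G')$ is distributed as $z'+X_{N'}$.

Insert the two edges one at a time. A loop at $v$ adds a cycle of length $2$ to $\rho$,
so it changes $(z,N)$ by $(0,1)$. Consider an edge with darts $a\in D_v$ and $b\in D_u$,
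where $u\ne v$. Since $G$ is connected, $b$ is placed after some existing dart $b_0$ in
the rotation at $u$. The effect on $\psi$ is to insert $b$ and $a$, in this order,
immediately after $\iota b_0$. There are two cases.
\begin{enumerate}
\item[(i)] The cycle of $\psi$ containing $\iota b_0$ already meets $D_v$. Then one cycle
of $\rho$ is lengthened by $1$. With the coupling~(\ref{coin}), $(z,N)$ changes by
$(0,\pm1)$.
\item[(ii)] This cycle misses $D_v$. Then $\rho$ gains a fixed point, and $(z,N)$ changes
by $(-1,0)$.
\end{enumerate}
After both insertions, $(z'-z,N'-N)$ is therefore one of
$$(0,2),\quad(0,0),\quad(0,-2),\quad(-1,1),\quad(-1,-1),\quad(-2,0).$$
Condition also on all the coins. Lemma~\ref{Lbouquet} gives
$z'+X_{N'}\preceq z+X_N+2B$ in the first case, and $z'+X_{N'}\preceq z+X_N$ in the other
five. The result follows on averaging over the coins and the rotations.
\end{proof}

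The maximum genus of a connected graph equals the largest number of disjoint pairs of
adjacent edges whose removal leaves a connected spanning subgraph. This is a form of
Xuong's theorem~\cite{X}; see~\cite[Theorem~3]{KS}. So, with $k=\gamma_M$, there are
connected spanning subgraphs
$$G_0\subset G_1\subset\cdots\subset G_k=G,$$
each obtained from its predecessor by adding two adjacent edges. Each step increases
$\beta$ by $2$. By~(\ref{euler}) and Lemma~\ref{Lpair},
$$\gamma(G_i)+(1-B)\preceq\gamma(G_{i+1}),$$
where $1-B$ equals $1$ with probability $1/3$. The order $\preceq$ is preserved by adding
an independent variable to both sides, and $\gamma(G_0)\ge0$. Induction now gives
${\rm Bin}(k,1/3)\preceq\gamma(G)$. The two stated inequalities follow by comparing the
means and the probabilities of the value $k$.

For sharpness, consider two triangles with one common vertex. This graph is a subdivision
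of the bouquet with two loops. Since $P_2=(2q^3+q)/3$, its genus is $1$ with probability
$1/3$ and $0$ otherwise. Join $k$ disjoint copies in a chain by bridges. By~(\ref{cj})
and~(\ref{euler}), the genus of an embedding of the resulting simple graph is the sum of
the genera induced on the copies, and these are independent. So this graph has maximum
genus $k$, and its genus has the distribution ${\rm Bin}(k,1/3)$. For $k=0$, take a
tree.\hfill$\Box$

\end{document}
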